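\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\br}{\mathbf r}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\sgn}{sgn}

\title{A stable queueing network whose long term\\ distribution obeys no large deviation principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\sloppy

\begin{abstract}
We construct an ergodic Markovian queueing network whose trajectories obey the Large Deviation Principle and whose stationary distribution does not, with any deviation function. The arrival and service rates are positive and depend only on which stations are busy. The stationary tail of one of the queues is exponentially small along one sequence of levels and subexponential along another. For any $a<1$, the network can be made to approach equilibrium at rate $\exp(-t^a)$, whereas geometric ergodicity is known to imply the principle. The proof realises piecewise constant vector fields as drifts of networks and uses a drift that is generated by noise.
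\end{abstract}

\section{Introduction and summary}

Since the work of Freidlin and Wentzell \cite{FW}, large deviations of a stationary distribution have been obtained in two steps. One proves the Large Deviation Principle (LDP) for the trajectories, and then minimises the action over the paths that leave equilibrium, which yields the quasipotential. For Markovian queueing networks, the first step is available in great generality. Dupuis and Ellis \cite{DE} and Ignatiouk-Robert \cite{IR} proved a trajectorial LDP for every chain on $\Z_+^d$ with bounded jumps that satisfies a communication condition and whose rates depend only on the set of nonempty queues.

The second step has required further hypotheses. Ignatyuk, Malyshev and Shcherbakov \cite{IMS} and Borovkov and Mogul'skii \cite{BM} studied random walks in the quadrant, see also Shwartz and Weiss \cite{SW} and the survey by Miyazawa \cite{Miy}. Puhalskii \cite{Puh18} proved the stationary LDP for generalised Jackson networks and observed that it follows from a trajectorial LDP and geometric ergodicity. His later papers \cite{Puh20,Puh25} rely on exponential tightness instead. The question that remains is whether stability alone is enough. Gamarnik \cite{Gam}, who showed that the limits $\lim_n n^{-1}\ln\pi(\lfloor nv\rfloor)$ for the stationary distribution $\pi$ of a walk in an orthant cannot be computed, pointed out that their existence had not been established in general.

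In this paper, the question is answered in the negative, within the class of Dupuis and Ellis and with all rates positive. The limits need not exist, the overflow probability of a single buffer need not have a decay rate, and no LDP need hold. This remains so when the network approaches equilibrium at rate $\exp(-t^a)$, with $a$ as close to $1$ as one likes. Hence, on that scale of rates, geometric ergodicity is exactly the right hypothesis in Puhalskii's criterion. Among earlier negative results, Gamarnik and Meyn \cite{GM} showed that a stable network with light tailed primitives may fail to be geometrically ergodic. Yasodharan and Sundaresan \cite{YS} found infinite dimensional mean field models in which the stationary LDP holds with a deviation function other than the quasipotential.

A network of this kind has no built-in scale, and, with all rates positive, it cannot keep an exact count. However, it can measure its own size by means of its noise. In our example, the network makes a long excursion, of size $T$, at a subexponential cost. Meanwhile, a cascade of oscillators rectifies the noise into a quantity $\delta T$, where $\delta$ is a small negative power of $T$. This quantity is invisible to the trajectorial LDP, yet it is very reliable. The network then contracts and, as it does so, computes $\log_2\log_2(1/\delta)$ modulo a constant. The answer decides whether a certain queue becomes long.

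The idea of embedding dynamical systems and computations in walks in an orthant is due to Malyshev \cite{Mal} and Gamarnik \cite{Gam}. Growth at a sublinear power rate under a vanishing drift is familiar from Lamperti's problem, see Menshikov and Wade \cite{MW}.

\section{The setup and main result}

We consider a network of $d$ stations. Its queue length process $Q=(Q(t),\,t\in\R_+)$ is a Markov chain on $\Z_+^d$. For $x\in\R_+^d$, let $J(x)=\{i:\,x_i>0\}$ and $\abs x=\sum_ix_i$. When $Q(t)=x$, customers arrive at station $i$ at rate $\lambda_i(J(x))$ and, if $x_i>0$, leave it at rate $\mu_i(J(x))$. There are no other transitions. All the numbers $\lambda_i(J)$, and $\mu_i(J)$ for $i\in J$, are assumed to be positive. The following is a special case of Theorem 3 in Ignatiouk-Robert \cite{IR}. It is stated for comparison and is not used in the proof of the main result.

\begin{theorem}\label{the:traj}
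For every such network, the processes $(Q(nt)/n,\,t\in[0,T])$ obey the sample path LDP for rate $n$ with a deviation function $\mathbf I_T$, which has compact level sets when the initial point ranges over a compact set.
\end{theorem}

The quasipotential is defined by
\[
\mathbf V(x)=\inf\{\mathbf I_T(q):\,T>0,\ q(0)=0,\ q(T)=x\}.
\]
If $Q$ is positive recurrent, we let $\pi$ denote its stationary distribution and let $\hat Q$ have distribution $\pi$. A weak LDP is one in which the upper bound is required for compact sets only. Our main result is as follows.

\begin{theorem}\label{the:main}
For every $a\in(0,1)$, there exist $d$ and positive rates for which the following hold.
\begin{enumerate}
\item The process $Q$ is positive recurrent, $\bE\exp(\abs{\hat Q}^a)<\infty$, and the total variation distance between $\bP(Q(t)\in\cdot\mid Q(0)=0)$ and $\pi$ is $O(\exp(-t^a))$.
\item There exist $a'<1$ and $c>0$ such that each of the inequalities
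\[
\bP(\hat Q_1\ge n)\ge\exp(-n^{a'}),\qquad \bP(\hat Q_1\ge n)\le\exp(-cn)
\]
holds for infinitely many $n\in\N$.
\item There exists $v\in\R_+^d$ with $v_1=1$ such that
\[
\liminf_{n\to\infty}\frac1n\ln\pi(\lfloor nv\rfloor)<\limsup_{n\to\infty}\frac1n\ln\pi(\lfloor nv\rfloor)=0.
\]
\item The sequence $\{\hat Q/n,\,n\in\N\}$ obeys no LDP for rate $n$, not even a weak one.
\end{enumerate}
\end{theorem}

\begin{remark}
The rate $\exp(-t^a)$ cannot be replaced with $\exp(-ct)$. For then Theorem \ref{the:traj} and the closing argument of Puhalskii \cite{Puh18} give the LDP with deviation function $\mathbf V$. The large deviation lower bound with $\mathbf V$ holds for every positive recurrent network, because $\pi(B)\ge\pi(0)\bP(Q(nt)\in B\mid Q(0)=0)$. In our example, therefore, $\mathbf V(v)>0$, and it is the upper bound that fails.
\end{remark}

\section{Piecewise constant drifts and the proof of Theorem \ref{the:main}}

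Below, $c$ and $C$ denote positive constants whose values may change, and $\norm{\cdot}$ is the maximum norm. We let $\sgn y=1$ if $y>0$ and $\sgn y=-1$ otherwise.

Let us call $b:\R^N\to\R^N$ polyhedral if there is a finite set $\cH$ of linear forms such that $b(z)$ depends only on which of the $\eta(z)$, $\eta\in\cH$, are negative, zero or positive. We begin by showing that every such field is the drift of a network.

\begin{lemma}\label{le:real}
Let $b$ be polyhedral. There exist nonzero vectors $\br_1,\dots,\br_d\in\R^N$, positive rates and a set $\cC\subset\Z_+^d$ containing $0$ with the following properties, where $\Phi x=\sum_ix_i\br_i$.
\begin{enumerate}
\item If $x\in\cC$ and $\zeta$ is a coordinate of $\R^N$, then no two of the numbers $x_i\zeta(\br_i)$ have opposite signs. In particular, $c\abs x\le\norm{\Phi x}\le C\abs x$ on $\cC$. Every point of $\R^N$ is within distance $C$ of $\Phi\cC$.
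\item Let $Q(0)=x\in\cC$ and let $X'$ be the first state in $\cC$ that $Q$ occupies from its first jump on. The time and the number of jumps needed to reach $X'$ have an exponential moment that is bounded in $x$.
\item If $q(x)$ is the total jump rate at $x\in\cC$ and $\Delta=\Phi(X'-x)$, then $q(x)\bE\Delta=b(\Phi x)$ and $q(x)\bE\zeta(\Delta)^2\ge1$ for every coordinate $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\cH$ contains the coordinates. The cones $\{z:\,\pm\eta(z)\ge0,\ \eta\in\cH\}$, one for each choice of signs, are finitely generated. Let $\{\br_i\}$ be a finite set of nonzero vectors that contains generators of all these cones, contains the coordinate unit vectors and is closed under negation. Then $\Phi\mathbf1=0$, where $\mathbf1=(1,\dots,1)$.

Call $J$ coherent if no $\eta\in\cH$ takes both a positive and a negative value on $\{\br_i:\,i\in J\}$. Let $\cC$ consist of those $x$ for which $J(x)$ is coherent. Every $z\in\R^N$ equals $\Phi y$ for some $y\in\R_+^d$ with $J(y)$ coherent. This gives part 1. Put
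\[
\Lambda(z)=\sum_{\eta\in\cH}\abs{\eta(z)},\qquad \Psi(x)=\sum_ix_i\Lambda(\br_i)-\Lambda(\Phi x).
\]
The function $\Psi$ is nonnegative and Lipschitz, and it vanishes on $\cC$.

We choose a drift vector $\alpha(J)\in\R^d$ for each $J$. If $J$ is coherent, then $b(\Phi x)$ has the same value for all $x$ with $J(x)=J$. We write this value as $\Phi y$ with $y\ge0$ and let $\alpha(J)=\mathbf1+y$. If $J$ is not coherent, we take $i,j\in J$ such that $\eta(\br_i)\eta(\br_j)<0$ for some $\eta\in\cH$, and write $\br_i+\br_j=\Phi y$ with $y\ge0$ and $J(y)$ coherent. Then
\[
\sum_ly_l\Lambda(\br_l)=\Lambda(\br_i+\br_j)<\Lambda(\br_i)+\Lambda(\br_j).
\]
We let $\alpha_l(J)=1+L(y_l-1_{\{l=i\}}-1_{\{l=j\}})$, where $L$ is so great that $\sum_l\alpha_l(J)\Lambda(\br_l)\le-1$. In this case, $\Phi\alpha(J)=0$.

In both cases, $\alpha_l(J)\ge1$ for $l\notin J$. The rates
\[
\lambda_l(J)=\alpha_l(J)\ \ (l\notin J),\qquad \lambda_l(J)=\alpha_l(J)^++1,\ \ \mu_l(J)=\alpha_l(J)^-+1\ \ (l\in J)
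\]
are at least $1$ and give $Q$ the drift $\alpha(J(Q))$. Outside $\cC$, the process $\Phi Q$ has zero drift. As $\Lambda$ is convex, the drift of $\Psi(Q)$ there is at most $-1$. The jumps and the rates being bounded, $\exp(\vartheta\Psi(Q(t))+\vartheta t/2)$ is a supermartingale until $\cC$ is reached, provided $\vartheta>0$ is small. This proves part 2. By optional stopping, $\Delta$ is the first jump of $\Phi Q$ plus a term of conditional mean zero, which proves part 3.
\end{proof}

Let $X$ be the Markov chain on $\cC$ obtained from $Q$ by deleting the time spent outside $\cC$, and let $Z=\Phi X$. For a Lipschitz function $U$ on $\R^N$, let $\cL U(x)=q(x)\bE(U(\Phi x+\Delta)-U(\Phi x))$. Then
\[
M^U(t)=U(Z(t))-U(Z(0))-\int_0^t\cL U(X(s))\,ds
\]
is a martingale. By Lemma \ref{le:real}, $Z$ has drift exactly $b(Z)$ and, for smooth $U$,
\begin{equation}\label{eq:taylor}
\abs{\cL U-b\cdot\nabla U}\le C\sup\norm{\nabla^2U}.
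\end{equation}

Let $\ell$ be a large parameter. We denote by $\Gamma_\ell$ the event that
\begin{equation}\label{eq:good}
\abs{M^U(t)-M^U(s)}\le\operatorname{Lip}(U)\bigl(\ell+\sqrt{\ell(t-s)}\bigr),\qquad 0\le s\le t\le\ell^5,
\end{equation}
whenever $U$ is a coordinate or one of the test functions in the proof of Lemma \ref{le:cascade} below, with integer parameter $m\le\ell^5$. There are at most $C\ell^5$ such functions. By Lemma \ref{le:mart} in the appendix, $\bP(\Gamma_\ell^c)\le Ce^{-c\ell}$ for every initial state.

On $\Gamma_\ell$, the jumps of the coordinates do not exceed $\ell$. If a coordinate $\zeta$ has drift at most $-c'<0$ at all the times in $[s,t]$ at which $\zeta>y$, then
\begin{equation}\label{eq:track}
\zeta(t)\le y\vee\bigl(\zeta(s)-c'(t-s)/2\bigr)+C\ell,
\end{equation}
where $C$ depends on $c'$. To see this, apply \eqref{eq:good} from the last time at which $\zeta\le y$, or from $s$ if there is none. The symmetric lower bound holds too.

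\medskip
We now describe the device that rectifies noise. A cascade of depth $k\ge7$ has coordinates $f$ and $(u_j,v_j)$, $1\le j\le k$. Let $R=2^{k+1}$ and
\begin{gather*}
s_j=\abs{u_j}+\abs{v_j},\qquad \chi_k=1,\qquad\chi_{j-1}=\chi_j1_{\{u_j>0\}},\\
g=\chi_01_{\{f>0\}},\qquad h=(1-\chi_0)1_{\{f\le0\}}.
\end{gather*}
Let $e_j=(\sgn u_j,0)$ if $\abs{u_j}\ge\abs{v_j}$, and $e_j=(0,\sgn v_j)$ otherwise. The cascade field is
\begin{equation}\label{eq:cascade}
\dot f=h-g,\qquad(\dot u_j,\dot v_j)=R\chi_j(-\sgn v_j,\sgn u_j)+(g-1+\chi_j)e_j.
\end{equation}
We call $g$ the output. Informally, the $j$th pair rotates when $\chi_j=1$ and shrinks when $\chi_j=0$. While $\chi_0=1$, upward fluctuations of $f$ are turned into output. The output enlarges all the pairs, which slows their rotation.

\begin{lemma}\label{le:cascade}
Let $D>0$, let $\ell$ be great enough and let $\Gamma_\ell$ occur. Consider a subinterval of $[0,\ell^5]$ of length $T$, and let $E=\ell+\sqrt{\ell T}$. Suppose that the coordinates of a cascade are at most $DE$ in modulus at the beginning of the interval and have drifts \eqref{eq:cascade} off a set of times of measure at most $DE$. Then the integral $G$ of $g$ over the interval satisfies
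\begin{align}
G&\le C\bigl(E+T^{1-1/(k+2)}\bigr),\label{eq:up}\\
G&\ge T^{1-5/(k+4)},\quad\text{provided } E\le T^{1-5/(k+4)}.\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
We take the interval to be $[0,T]$, and may assume that $T\ge\ell$. Let $\av\cdot$ denote integration along $Z$ over $[0,T]$, and let $\dot U$ denote the derivative of $U$ along \eqref{eq:cascade}. If $U$ is a smooth test function with gradient $O(L)$ and Hessian $O(L')$, then, by \eqref{eq:taylor} and \eqref{eq:good},
\begin{equation}\label{eq:ito}
\int_0^t\dot U\,ds=U(Z(t))-U(Z(0))+O(LE+L'T),\qquad t\le T.
\end{equation}
Fix a smooth nondecreasing function $\beta$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Let
\[
\psi_r(y)=\int_0^y\beta(y'/r)\,dy',\qquad\theta_r(y)=\int_0^y\beta(2-\abs{y'}/r)\,dy'.
\]
Thus, $y^+-r\le\psi_r(y)\le y^+$ and $\abs{\theta_r}\le2r$. Also, $\theta_r'=1$ on $[-r,r]$ and $\theta_r'=0$ off $[-2r,2r]$.

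We first show that a large rotating pair spends little time near the axes. For $r'>8r\ge8$, let $I_j(r,r')=\chi_j1_{\{s_j\ge r',\,\abs{u_j}\wedge\abs{v_j}\le r\}}$. With $\hat\beta(y)=\beta(4y-1)-\beta(-4y-1)$, take
\[
U=\theta_r(v_j)\hat\beta(u_j/r')-\theta_r(u_j)\hat\beta(v_j/r').
\]
Where $\theta_r'(u_j)\hat\beta(v_j/r')\ne0$, we have $\abs{u_j}<\abs{v_j}$, so $\dot u_j=-R\chi_j\sgn v_j$. The other term is similar. Hence, $\dot U\ge I_j(r,r')-Cr/r'$ and, by \eqref{eq:ito},
\begin{equation}\label{eq:strip}
\av{I_j(r,r')}\le C(E+r+T/r+Tr/r').
\end{equation}

\emph{Proof of \eqref{eq:up}.} Let $m=\lceil T^{1/(k+2)}\rceil$, $m_j=m^{j+1}$ for $0\le j\le k$, and $I_j=I_j(m_{j-1},m_j)$. Call a quantity negligible if it is $O(E+T/m)$. The $m_j$ are negligible and, by \eqref{eq:strip}, so are the $\av{I_j}$. Define
\[
\omega_j=\beta\Bigl(\frac{u_j}{m_{j-1}}\Bigr)\beta\Bigl(\frac{(u_j^2+v_j^2)^{1/2}}{m_j}-1\Bigr),\qquad\Omega_j=\prod_{i>j}\omega_i.
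\]
Then $\Omega_k=1$, $\Omega_j\le\chi_j$, $\nabla\Omega_j=O(1/m_j)$ and $\nabla^2\Omega_j=O(1/m_j^2)$. Where the first factor of $\omega_i$ varies and the second is nonzero, $\dot u_i=-R\chi_i\sgn v_i$. Hence, $m_j\dot\Omega_j=O(1/m+\sum_iI_i)$.

By \eqref{eq:ito} for $\theta_m(f)\Omega_0$, the quantity $\av{g\Omega_01_{\{f\le m\}}}$ is negligible. By \eqref{eq:ito} for $\psi_m(f)$, which is nonnegative and initially $O(E)$, so is $\av{g1_{\{f>m\}}}$. Therefore, $\av{g\Omega_0}$ is negligible.

For $j\ge1$, take $U=\theta_{4m_j}(s_j)\Omega_j$. At any given point, $U$ is touched from below by the smooth function in which $s_j$ is replaced with $\pm u_j\pm v_j$, the signs being those at the given point. The derivative of this linear form along \eqref{eq:cascade} at that point is $g-1+\chi_j$. So, off the exceptional times,
\[
\cL U\ge g\Omega_j1_{\{s_j\le4m_j\}}-C\Bigl(1/m+\sum_iI_i\Bigr).
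\]
By \eqref{eq:good}, $\av{g\Omega_j1_{\{s_j\le4m_j\}}}$ is negligible. If $g=1$, then $1-\omega_j\le1_{\{s_j\le4m_j\}}+I_j$. It follows that $\av{g\Omega_j}-\av{g\Omega_{j-1}}$ is negligible. Summing over $j$ gives \eqref{eq:up}.

\emph{Proof of \eqref{eq:low}.} Now let $m=\lceil T^{1/(k+4)}\rceil$, $m_j=m^{j+3}$ for $1\le j\le k$, and $I_j=I_j(m^2,m_j)$. If \eqref{eq:low} fails, then $E+G\le CT/m^5$. By \eqref{eq:strip}, $\av{I_j}\le CT/m^2$. We obtain a contradiction by estimating $\av{\chi_0}$ in two ways.

Let $\tilde s_j=\psi_{m^2}(\abs{u_j})+\psi_{m^2}(\abs{v_j})$. This function is smooth and lies between $s_j-2m^2$ and $s_j$. Where $\tilde s_j\ge m_j$, its derivative along \eqref{eq:cascade} is $g-1+\chi_j+O(I_j)$. By \eqref{eq:ito} for $\psi_{m_j}(\tilde s_j-m_j)$,
\begin{equation}\label{eq:size}
\sup_{t\le T}\tilde s_j(t)\le2m_j+CT/m^2,\qquad\av{(1-\chi_j)1_{\{\tilde s_j\ge2m_j\}}}\le CT/m^2.
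\end{equation}
In particular, $\tilde s_k<3m_k$ and all $s_j\le CT/m$ throughout. Since
\[
\abs{\dot v_j-R(2\chi_{j-1}-\chi_j)}\le1,
\]
we get $2\av{\chi_{j-1}}\ge\av{\chi_j}-T/R-CT/m$. As $\av{\chi_k}=T$,
\begin{equation}\label{eq:duty}
\av{\chi_0}\ge2^{-k-1}T-CT/m.
\end{equation}

For $1\le j<k$, take $U=\theta_{4m_{j+1}}(v_{j+1})\beta(\tilde s_j/m_j-2)$. It is $O(T/m)$, its gradient is $O(m)$ and its Hessian is $O(1/m)$. Since $\dot v_{j+1}\ge1$ when $\chi_j=1$,
\[
\dot U\ge\chi_j1_{\{\tilde s_j\ge3m_j,\ \tilde s_{j+1}<3m_{j+1}\}}-Cm\bigl(g+I_j+(1-\chi_j)1_{\{\tilde s_j\ge2m_j\}}\bigr).
\]
By \eqref{eq:ito} and \eqref{eq:size},
\[
\av{1_{\{\tilde s_j\ge3m_j\}}}\le\av{1_{\{\tilde s_{j+1}\ge3m_{j+1}\}}}+CT/m.
\]
Descending from $j=k-1$, we obtain $\av{1_{\{\tilde s_1\ge3m_1\}}}\le CT/m$.

The functions $\psi_{m^5}(\pm f)$ do not increase along \eqref{eq:cascade}, so $\abs f\le CT/m^5$ throughout. As $\dot f=h-g$, also $\av h\le CT/m^5$. The function $U=\theta_{4m_1}(v_1)\beta(-f/m_1)$ satisfies
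\[
\dot U\ge\chi_01_{\{f\le-m_1,\ \tilde s_1<3m_1\}}-C(g+h).
\]
Hence, $\av{\chi_01_{\{f\le-m_1\}}}\le CT/m$. Finally, let $U=(f^2+m_1^2)^{1/2}$. By its convexity and parts 2 and 3 of Lemma \ref{le:real}, off the exceptional times,
\[
\cL U\ge cm_1^{-1}1_{\{\abs f\le m_1\}}-g-h.
\]
Hence, $\av{1_{\{\abs f\le m_1\}}}\le Cm_1T/m^5=CT/m$. As $\av{\chi_01_{\{f>0\}}}=G$, we conclude that $\av{\chi_0}\le CT/m$. This contradicts \eqref{eq:duty} when $\ell$ is great enough.
\end{proof}

Next, we define a homogeneous map whose iterates compute an iterated logarithm. Let $P\ge12$ be an integer. For $\xi=(\sigma,y,y',\rho_0,\dots,\rho_{2P-1})\in\R^{2P+3}$, let
\begin{align*}
F(\xi)&=\bigl(\sigma,\ 2y\wedge\sigma,\ (2y+2y')\wedge\sigma,\ \rho_{2P-1}+(y'\wedge(\sigma-y')),\ \rho_0,\dots,\rho_{2P-2}\bigr),\\
\Theta_0(\xi)&=y\wedge(\sigma-y)\wedge(\rho_0+\dots+\rho_{P-1}),\qquad\Theta(\xi)=(\Theta_0(\xi)-\sigma/8)^+.
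\end{align*}
The map $F$ has Lipschitz constant $4$. For $\delta\in[0,1]$, let $\bar\xi_i$ be the $i$th iterate of $(1,\delta,0,\dots,0)$ under $F$.

\begin{lemma}\label{le:program}
The entries of $\bar\xi_i$ lie in $[0,2]$, and $\Theta_0(\bar\xi_i)\le2^i\delta$. If $i$ exceeds an absolute constant, then the following hold.
\begin{enumerate}
\item If $\Theta_0(\bar\xi_i)\ge1/16$, then $\log_2i\in[-4,P+5]$ modulo $2P$.
\item If $1/3\le2^i\delta\le2/3$ and $\log_2i\in[6,P-5]$ modulo $2P$, then $\Theta_0(\bar\xi_i)\ge1/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, $y_i=2^i\delta\wedge1$ and $y_i'=i2^i\delta\wedge1$. At step $i$, the entry $\rho_j$ is the sum of $y_n'\wedge(1-y_n')$ over $n<i$ with $i-n\equiv j+1$ modulo $2P$. As $y'_n$ at least doubles at each step until it reaches $1$, the first assertions follow.

Suppose that $1/16\le2^i\delta\le1$ and $1/32\le y_n'<1$. Then $n/16\le2^{i-n}\le32n$. For great $i$, we have $y'_i=1$, so $n<i$. It follows that $n\ge i/2$ and
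\begin{equation}\label{eq:lag}
\abs{i-n-\log_2i}\le5.
\end{equation}
In part 1, the terms with $y_n'<1/32$ add up to less than $1/16$. So, there is $n$ as above with $i-n\in[1,P]$ modulo $2P$, and \eqref{eq:lag} applies. In part 2, the first $n$ with $y_n'\ge1/5$ has $y_n'\le4/5$, because $y_1'<1/5$ and $y'_{n+1}\le4y'_n$ for $n\ge1$. By \eqref{eq:lag}, this $n$ contributes at least $1/5$ to $\rho_0+\dots+\rho_{P-1}$.
\end{proof}

We can now define the network. We may assume that $a\ge1/2$. Choose $k_1\ge7$ so great that $\gamma=(1-10/(k_1+4))^{-1}$ satisfies $a\gamma^2<1$. In particular, $\gamma<2$. Let
\[
\nu=\frac1{k_1+2},\quad k_2=120(k_1+2),\quad P=k_2+12,\quad\kappa=\frac1{64},\quad K=10^5+2^{k_2+3}.
\]
The coordinates of $\R^N$ are those of a clock $p=(p_1,p_2)$, a switch $w$, a flag $\varphi$, two registers $\xi^0,\xi^1\in\R^{2P+3}$, and two cascades of depths $k_1$ and $k_2$, with outputs $g_1$ and $g_2$. We write $\abs p=\abs{p_1}+\abs{p_2}$. The field $b$ has two modes.

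In the \emph{first mode}, where $w>0$, the cascades follow \eqref{eq:cascade} and
\[
\dot p=(1/2,\kappa/2),\quad\dot w=-g_1,\quad\dot\varphi=-\sgn\varphi,\quad\dot\xi^0=(1,g_2,0,\dots,0),\quad\dot\xi^1=0.
\]
In the \emph{second mode}, where $w\le0$, the cascades have zero drift. With $\iota=0$ if $\sgn p_1=\sgn p_2$, and $\iota=1$ otherwise,
\begin{gather*}
\dot p=\begin{cases}(-\sgn p_1,\ \kappa\sgn p_2)&\text{if }\iota=0,\\(\kappa\sgn p_1,\ -\sgn p_2)&\text{if }\iota=1,\end{cases}
\qquad\dot w=-1,\qquad\dot\varphi=-\sgn(\varphi-\Theta(\xi^\iota)),\\
\dot\xi^\iota=0,\qquad\dot\xi^{1-\iota}=-10^4\sgn\bigl(\xi^{1-\iota}-\kappa F(\xi^\iota)\bigr)\quad\text{entrywise}.
\end{gather*}
There is one exception to these rules. In either mode, a coordinate $\zeta$ other than $p_1,p_2$ with $\abs\zeta>K\abs p$ is given the drift $-3K\sgn\zeta$ instead. We then say that $\zeta$ is \emph{clamped}.

All the tests involved concern signs of homogeneous piecewise linear functions, so $b$ is polyhedral. Our network is the one that Lemma \ref{le:real} associates with $b$. Since the drifts of $p_1$ and $p_2$ add up to at most $2$ in modulus, the argument for \eqref{eq:track} shows that, on $\Gamma_\ell$,
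\begin{equation}\label{eq:clamp}
\norm{Z(t)}\le K\abs{p(t)}+\bigl(\norm{Z(s)}-(t-s)\bigr)^++C\ell,\qquad s\le t\le\ell^5.
\end{equation}

The next lemma describes an excursion of the clock. Let $\ell_j$ be defined by $\log_2\log_2\ell_j=jP-5$.

\begin{lemma}\label{le:exc}
There exists $C_0\ge4$ such that the following hold for every $D>0$, with $C$ depending on $D$. Let $\ell$ be great enough and let $\Gamma_\ell$ occur. Suppose that $\abs p>C_0\ell$ on $[s,s')\subset[0,\ell^5]$ and that $\norm{Z(s)}\le D\ell$.
\begin{enumerate}
\item We have $s'-s\le C\ell^\gamma$.
\item If $\ell=\ell_j$ with $j$ even, then $\varphi\le C\ell$ on $[s,s')$.
\item Let $\ell=\ell_j$ with $j$ odd, let $\abs{p(s')}\le C_0\ell$, and let $w>0$ on $[s,s+\ell^{1+\nu}]\subset[s,s')$. Then, on some subinterval of $[s,s')$ of unit length,
\[
\ell^{1+\nu/2}/C\le\varphi\le C\ell^2\quad\text{and}\quad\norm Z\le C\varphi.
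\]
\end{enumerate}
\end{lemma}

\begin{proof}
We take $s=0$ and consider only times up to $s'$. By \eqref{eq:clamp}, $\norm Z\le C\abs p$. Let $E(t)=\ell+\sqrt{\ell t}$, let $G_i(t)=\int_0^tg_i\,du$, and let $T$ be the supremum of the times $t<s'$ with $w(t)>0$, with $T=0$ if there are none.

\emph{The growth phase.} When $-4\ell<w\le0$, the switch is not clamped and has drift $-1$. By \eqref{eq:good}, it cannot become positive again after falling to $-4\ell$. So, $w>-4\ell$ on $[0,T)$. On that interval, its drift is $-1$ in the second mode and at most $-g_1$ in the first. Consequently, for $t\le T$,
\begin{equation}\label{eq:switch}
G_1(t)+\int_0^t1_{\{w\le0\}}\,du\le CE(t).
\end{equation}
It follows that $p(t)=t(1/2,\kappa/2)+O(E(t))$. It also follows that every other coordinate is at most $(2^{k_2+1}+1)t+O(E(t))$ in modulus, since clamps push towards zero. By the choice of $K$, nothing is clamped on $[C\ell,T)$. Thus, off a subset of $[0,t]$ of measure $O(E(t))$, the drift is the unclamped one of the first mode. Lemma \ref{le:cascade} applies to both cascades on $[0,T]$, and
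\begin{equation}\label{eq:load}
\xi^0(t)=(t,G_2(t),0,\dots,0)+O(E(t)),\qquad\xi^1(t)=O(E(t)),\qquad t\le T.
\end{equation}
By \eqref{eq:low} and \eqref{eq:switch}, $T^{1-5/(k_1+4)}\le CE(T)$, so that $T\le C\ell^\gamma$.

\emph{The clock.} From time $T$ on, the second mode is in force. We cut this period into stages $[t_i,t_{i+1})$, where $t_0=T$. Stage $i$ ends when the coordinate of $p$ whose drift at $t_i$ has modulus $1$ changes its value of $\sgn$. Let $A_i=\abs{p(t_i)}$.

Suppose that $p(t_i)$ is in the first quadrant, the other cases being similar. While $p_1>0$, the drift of $p_2$ is at least $\kappa$. So, $p$ is in the first quadrant on $[t_i+C\ell,t_{i+1})$, and
\[
p(t_i+u)=p(t_i)+u(-1,\kappa)+O(E(u))
\]
throughout the stage. The constants here depend on neither $C_0$ nor $D$. For $C_0$ great enough, $\abs p\le2A_i$ during the stage, and
\[
t_{i+1}-t_i=p_1(t_i)+O(\sqrt{\ell A_i}),\qquad A_{i+1}=p_2(t_i)+\kappa p_1(t_i)+O(\sqrt{\ell A_i}).
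\]
The next stage starts in the next quadrant, within distance $\ell$ of an axis. Hence, for $i\ge1$,
\[
t_{i+1}-t_i=A_i+O(\sqrt{\ell A_i}),\qquad A_{i+1}=\kappa A_i+O(\sqrt{\ell A_i})\le A_i/2.
\]
The stages thus last at most $CA_0\le C(T+\ell)$ in total. Part 1 is proved.

\emph{The registers.} Let $T_i=\kappa^iT$ and $E_i=\sqrt{\ell T_i}$, so that $E_{i+1}=E_i/8$. Call stage $i$ regular if $T_i\ge C_1\ell$. The constant $C_1$ will be taken great, and the constants in the $O$ terms do not depend on it. During the stages that are not regular, $\norm Z\le CC_1\ell$.

Suppose that stage $0$ is regular, and let $\delta=G_2(T)/T$. Then $p(T)=T(1/2,\kappa/2)+O(E_0)$, and the recursion above gives $A_i=T_i+O(E_i)$ for regular $i\ge1$. A regular stage $i$ therefore lasts between $T_i/3$ and $2T_i$, and $\kappa T_i/2\le\abs p\le2T_i$ during it. We have $\iota\equiv i$ modulo $2$, except possibly in the first $C\ell$ units of time of a stage $i\ge1$.

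Let $d_i=\norm{\xi^{i\bmod2}(t_i)-T_i\bar\xi_i}$. By \eqref{eq:load}, $d_0\le CE_0$. Suppose that stage $i$ is regular and that $d_n\le T_n/10$ for $n\le i$. Then the entries of both registers at $t_i$ are at most $150T_i$ in modulus. No entry is clamped as long as it is at most $200T_i<K\abs p$ in modulus, and the following estimates show that this persists through the stage. In the first $C\ell$ units of time, both registers move by $O(\ell)$. After that, $\xi^{i\bmod2}$ has zero drift and moves by $O(E_i)$. By \eqref{eq:track}, the other register comes within $O(E_i)$ of $\kappa F(\xi^{i\bmod2}(t_i))$ in time $T_i/20$ and stays there. Hence, $d_{i+1}\le4\kappa d_i+CE_i$, which implies
\[
d_{i+1}/E_{i+1}\le d_i/(2E_i)+C.
\]
By induction, for $C_1$ great enough and every regular stage $i$,
\begin{equation}\label{eq:reg}
\xi^{i\bmod2}=T_i\bar\xi_i+O(E_i)
\end{equation}
during stage $i$ and during the first $C\ell$ units of time after it. Increasing $C_1$ if necessary, we obtain that, at those times,
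\begin{equation}\label{eq:out}
\begin{aligned}
\Theta(\xi^{i\bmod2})&=0&&\text{if }\Theta_0(\bar\xi_i)<1/16,\\
\Theta(\xi^{i\bmod2})&\ge T_i/16&&\text{if }\Theta_0(\bar\xi_i)\ge1/5.
\end{aligned}
\end{equation}

\emph{The flag.} We claim that if stage $i$ is regular and $2^i\delta\ge1/16$, then
\begin{equation}\label{eq:range}
\log_2\log_2\ell-k_2\le\log_2i\le\log_2\log_2\ell.
\end{equation}
Indeed, $\ell\le64^{-i}T/C_1$, so
\[
E(T)\le2\cdot8^{-i}T/\sqrt{C_1}\le32\,\delta T/\sqrt{C_1}.
\]
For $C_1$ great enough, the term $CE$ in \eqref{eq:up} is at most $\delta T/2$. Hence, $\delta\le CT^{-1/(k_2+2)}$ and $2^i\ge\ell^{1/(k_2+3)}$. On the other hand, $2^i\le T/\ell\le\ell$. As $k_2+3\le2^{k_2}$, the claim follows.

Let $\ell=\ell_j$ with $j$ even. The interval in \eqref{eq:range} lies in $[P+7,2P-5]$ modulo $2P$. By Lemma \ref{le:program}, $\Theta_0(\bar\xi_i)<1/16$ for every regular $i$. So, by \eqref{eq:out}, $\Theta(\xi^\iota)=0$ during the regular stages. On $[C\ell,T)$, we have $\iota=0$, and $\Theta(\xi^0)=0$ by \eqref{eq:load}. At all the remaining times, $\norm Z\le C\ell$. Thus, $\varphi$ has drift at most $-1$ whenever $\varphi>C\ell$. Part 2 follows from \eqref{eq:track}.

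Under the hypotheses of part 3, $T\ge\ell^{1+\nu}$, so $E(T)\le2T^{1-\nu/4}$. Since $5/(k_2+4)\le\nu/24$, Lemma \ref{le:cascade} gives
\[
T^{-\nu/24}\le\delta\le CT^{-1/(k_2+2)}.
\]
Choose $i$ with $1/3\le2^i\delta\le2/3$. Then
\[
T_i\ge\delta^6T\ge T^{1-\nu/4}\ge\ell^{1+\nu/2}.
\]
Stage $i$ is regular, and it is completed before $s'$ because $\abs p>C_0\ell$ during the regular stages. The interval in \eqref{eq:range} now lies in $[7,P-5]$ modulo $2P$, so $\Theta_0(\bar\xi_i)\ge1/5$ by Lemma \ref{le:program}. The drift of $\varphi$ is at least $1$ whenever $\varphi<0$, so $\varphi(t_i)\ge-C\ell$. By \eqref{eq:out}, on $[t_i+C\ell,t_{i+1})$ that drift is at least $1$ whenever $\varphi<T_i/16$. By \eqref{eq:track}, $\varphi\ge T_i/20$ on $[t_i+T_i/4,t_i+T_i/3)$. As $\norm Z\le CT_i\le C\ell^2$ there, part 3 follows.
\end{proof}

We turn to stability. The argument is a state dependent drift criterion, cf.\ Connor and Fort \cite{CF}. Since $a\gamma^2<1$, we can fix $a_1>a$ and $a_2$ such that $\gamma a_1<a_2<1/\gamma$.

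\begin{lemma}\label{le:rec}
If $r=\norm{Z(0)}$ is great enough, then
\begin{equation}\label{eq:half}
\bP\bigl(\norm{Z(t)}\le r/2\text{ for some }t\le Cr^\gamma\bigr)\ge1-Ce^{-cr}.
\end{equation}
The return time $\tau_0$ of $Q$ from $0$ to $0$ satisfies $\bP(\tau_0>t)\le C\exp(-ct^{a_1})$.
\end{lemma}

\begin{proof}
Let $\ell=\epsilon r$ and let $\Gamma_\ell$ occur. By \eqref{eq:clamp}, if $t\ge r$ and $\abs{p(t)}\le C_0\ell$, then $\norm{Z(t)}\le(KC_0+C)\ell$. We fix $\epsilon$ so that this bound is at most $r/2$. As the drift is bounded, $\norm{Z(r)}\le D\ell$ for a constant $D$. By part 1 of Lemma \ref{le:exc}, such a time $t$ occurs by $r+C\ell^\gamma$. This proves \eqref{eq:half}.

Let $\tau$ be the smaller of $Cr^\gamma$ and the first time that $\norm Z\le r/2$. Let $W(z)=\exp(\norm z^{a_2})$. By \eqref{eq:bern} in the appendix, $\bP(\norm{Z(\tau)}>y)\le Ce^{-cy}$ once $y$ exceeds a suitable multiple of $r^\gamma$. So, $\bE W(Z(\tau))^2\le\exp(Cr^{\gamma a_2})$. By \eqref{eq:half} and the Cauchy--Schwarz inequality,
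\[
\bE\bigl(e^{\tau^{a_1}}W(Z(\tau))\bigr)\le e^{Cr^{\gamma a_1}}\bigl(e^{(r/2)^{a_2}}+Ce^{-cr+Cr^{\gamma a_2}}\bigr)\le W(Z(0)),
\]
provided $r\ge r_0$ for a suitable $r_0$. We iterate this inequality, using the strong Markov property and the subadditivity of $t^{a_1}$. The time $\tau'$ that $X$ takes to reach the finite set $\{x\in\cC:\,\norm{\Phi x}<r_0\}$ then satisfies $\bE\exp(\tau'^{\,a_1})\le W(Z(0))$.

By irreducibility, the number of visits to this set before $0$ is reached has a geometric tail. So, the return time of $X$ to $0$ has tail at most $C\exp(-ct^{a_1})$. By part 2 of Lemma \ref{le:real}, the probability that $Q$ needs more than $t$ units of time in order to spend $ct$ units in $\cC$ is at most $Ce^{-ct}$, for $c$ small. The bound for $\tau_0$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
By Lemma \ref{le:rec}, $Q$ is positive recurrent. The rates being bounded, the number of jumps in a cycle from $0$ to $0$ has tail at most $C\exp(-cn^{a_1})$. This number bounds $\abs Q$ during the cycle, so the cycle formula for $\pi$ gives $\bE\exp(\abs{\hat Q}^a)<\infty$.

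For the rate of convergence, we use Theorem 2.1 of Tuominen and Tweedie \cite{TT} in the following form. If the return time $\tau$ to a state of an irreducible aperiodic countable chain satisfies $\bE\sum_{n<\tau}\exp(n^{a''})<\infty$, where $0<a''<1$, then the chain started at that state is within $o(\exp(-n^{a''}))$ of its stationary distribution in total variation after $n$ steps. We apply it to a lazy uniformisation of $Q$, with $a<a''<a_1$, and average over the Poisson number of steps made by time $t$. Part 1 is proved.

The chain $X$ has stationary distribution $\tilde\pi=\pi(\cdot\mid\cC)$. Let $\mathcal I=\{i:\,\varphi(\br_i)>0\}$. By part 1 of Lemma \ref{le:real}, for $x\in\cC$,
\begin{equation}\label{eq:read}
c\sum_{i\in\mathcal I}x_i\le\varphi(\Phi x)^+\le C\sum_{i\in\mathcal I}x_i.
\end{equation}

Let $\ell=\ell_j$ with $j$ even and great, and let $X$ be stationary. As $a\ge1/2$, we have $\bP(\norm{Z(0)}>\ell^2)\le Ce^{-\ell}$. We apply \eqref{eq:half} at most $C\ln\ell$ times. It follows that, outside an event of probability at most $Ce^{-c\ell}$, there is $t^*\le\ell^4$ with $\norm{Z(t^*)}\le\ell$ and $\Gamma_\ell$ occurs. Then $\norm Z\le K\abs p+C\ell$ on $[t^*,\ell^5]$, by \eqref{eq:clamp}.

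Let $t=\ell^5-1$. If $\abs{p(t)}\le C_0\ell$, then $\varphi(t)\le C\ell$. Otherwise, $t$ lies in an interval $[s,s')$, with $s>t^*$, on which $\abs p>C_0\ell$ and such that $\abs{p(s-)}\le C_0\ell$. Then $\norm{Z(s)}\le D\ell$ for a constant $D$, and $\varphi(t)\le C\ell$ by part 2 of Lemma \ref{le:exc}. By stationarity and \eqref{eq:read},
\[
\tilde\pi(x_i>C\ell)\le Ce^{-c\ell},\qquad i\in\mathcal I.
\]
The $\pi$-measure of a set outside $\cC$ equals $\sum_{x\in\cC}\pi(x)q(x)$ times the mean time spent in that set on the way from $x$ to $X'$. By part 2 of Lemma \ref{le:real}, we conclude that
\begin{equation}\label{eq:small}
\bP(\hat Q_i>C\ell_j)\le Ce^{-c\ell_j}\qquad\text{for }i\in\mathcal I\text{ and even }j.
\end{equation}

Now let $\ell=\ell_j$ with $j$ odd and great. The rates being positive and bounded, the balance equations imply that
\begin{equation}\label{eq:lip}
\abs{\ln\pi(x)-\ln\pi(x')}\le C\norm{x-x'},\qquad x,x'\in\Z_+^d.
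\end{equation}
Start $X$ at $x^\ell\in\cC$ such that $\Phi x^\ell$ is within distance $C$ of the point with $w=\ell$, $p=(C_0\ell,C_0\ell)$ and all other coordinates zero. By \eqref{eq:lip}, $\tilde\pi(x^\ell)\ge e^{-C\ell}$.

The event $\Gamma_\ell\cap\Gamma_{\sqrt\ell}$ has probability at least $1/2$. Suppose that it occurs. By \eqref{eq:good} with $\sqrt\ell$ in place of $\ell$, the martingale parts of the coordinates are $o(\ell)$ up to time $\ell^{1+\nu}$. So, up to that time and as long as $w$ has stayed positive, $\abs p>C_0\ell+t/2$ and nothing is clamped. By \eqref{eq:up}, again with $\sqrt\ell$ in place of $\ell$,
\[
G_1(t)\le o(\ell)+C\ell^{(1+\nu)(1-\nu)}=o(\ell)
\]
at those times. Therefore, $w=\ell-o(\ell)$, and $w$ does stay positive on $[0,\ell^{1+\nu}]$. Let $s'$ be the first time that $\abs p\le C_0\ell$. By parts 1 and 3 of Lemma \ref{le:exc}, before time $\ell^5$ the chain $X$ spends at least a unit of time in the set
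\[
B_\ell=\{x\in\cC:\,\ell^{1+\nu/2}/C\le\varphi(\Phi x)\le C\ell^2,\ \abs x\le C\varphi(\Phi x)\}.
\]
By stationarity, $\ell^5\tilde\pi(B_\ell)\ge\tilde\pi(x^\ell)/2$. Since $B_\ell$ has polynomially many points, there exists $y^\ell\in B_\ell$ with $\pi(y^\ell)\ge e^{-C\ell}$.

By \eqref{eq:read}, along a subsequence of odd $j$, one fixed $i\in\mathcal I$ has $y_i^\ell\ge c\abs{y^\ell}$. We relabel the stations so that $i=1$. For $n=y_1^\ell\ge c\ell^{1+\nu/2}$, we obtain
\[
\bP(\hat Q_1\ge n)\ge\pi(y^\ell)\ge\exp\bigl(-Cn^{1/(1+\nu/2)}\bigr).
\]
Together with \eqref{eq:small}, this proves part 2.

Along a further subsequence, $y^\ell/n\to v$ with $v_1=1$. By \eqref{eq:lip}, $n^{-1}\ln\pi(\lfloor nv\rfloor)\to0$ along it. Since $\pi(\lfloor nv\rfloor)\le\bP(\hat Q_1\ge n)$, part 3 follows from part 2.

Finally, suppose that a weak LDP holds with deviation function $\mathbf I$. Let $B\subset\{x\in\R_+^d:\,x_1>1/2\}$ be a compact neighbourhood of $v$ in $\R_+^d$. By part 3 and the upper bound, $\inf_B\mathbf I=0$. The lower bound for the open set $\{x_1>1/2\}$ then gives $n^{-1}\ln\bP(\hat Q_1>n/2)\to0$. This contradicts part 2.
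\end{proof}

\begin{remark}
The uniformisation of $Q$ is a constrained homogeneous random walk in the sense of Gamarnik \cite{Gam} with the same stationary distribution, so Theorem \ref{the:main} holds in that setting too. The number of stations in the construction is large and grows as $a\uparrow1$, and the rates are chosen so that certain drifts vanish exactly. The least $d$ for which the stationary LDP can fail, and the case of generic rates, are not settled here.
\end{remark}

\appendix
\section{Appendix}

\begin{lemma}\label{le:mart}
Let $U$ have Lipschitz constant at most $1$. For all great $\ell$ and every initial state, with probability at least $1-Ce^{-c\ell}$,
\[
\abs{M^U(t)-M^U(s)}\le\ell+\sqrt{\ell(t-s)},\qquad0\le s\le t\le\ell^5.
\]
The constants do not depend on $U$.
\end{lemma}

\begin{proof}
By part 2 of Lemma \ref{le:real}, the jumps of $U(Z)$ occur at a bounded rate and have a bounded exponential moment. So, $\exp(\pm\vartheta M^U(t)-C\vartheta^2t)$ are supermartingales for $0\le\vartheta\le c$, and
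\begin{equation}\label{eq:bern}
\bP\Bigl(\sup_{u\le t}\abs{M^U(s+u)-M^U(s)}\ge y\Bigr)\le2\exp(-\vartheta y+C\vartheta^2t).
\end{equation}
Take $y=(\ell+\sqrt{\ell t})/4$, and let $\vartheta$ be a small multiple of $1\wedge\sqrt{\ell/t}$. The righthand side is then at most $2e^{-c\ell}$. We sum over the integers $s,t\le\ell^5+2$. Off the resulting event, for real $s\le t\le\ell^5$, both $M^U(s)$ and $M^U(t)$ are within $(\ell+\sqrt{\ell(t-s+2)})/4$ of $M^U(\lfloor s\rfloor)$. The assertion follows.
\end{proof}

\end{document}
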